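\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\title{On periodic points of quasiregular maps of the $n$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We study the following question. Let $f:S^n\to S^n$, $n\geq 2$, be a quasiregular map whose degree $d$ exceeds its inner dilatation $K_I(f)$. Do the periodic points of $f$ accumulate at every point of the Julia set $J(f)$? More ambitiously, if $N_k(f,V)$ is the number of fixed points of $f^k$ in $V$, is it true that
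\begin{equation}\label{rate}
\liminf_{k\to\infty}\frac1k\log N_k(f,V)\geq \log d
\end{equation}
for every open set $V$ meeting $J(f)$? This is a local form of Shub's growth rate inequality \cite[Problem 3]{shub}. As in \cite{be}, a point belongs to $J(f)$ if $S^n\setminus\bigcup_{k\geq1}f^k(U)$ has capacity zero for each of its neighborhoods $U$.

Some condition on the degree is needed: the map $(r,\theta,x)\mapsto(2r,d\theta,2x)$, in cylindrical coordinates, has $K_I=d$ and only the periodic points $0$ and $\infty$. For rational maps (\ref{rate}) follows from \cite{lyu}. For uniformly quasiregular maps periodic points accumulate on the Julia set \cite{sie}; see also \cite{hmm} and \cite{op2}. The iteration theory under the sole assumption $d>K_I(f)$ is due to Sun and Yang \cite{sy} for $n=2$ and to Bergweiler \cite{be} in general. In particular $J(f)$ is nonempty, but for $n\geq3$ we know of no earlier result that produces periodic points near it. Outside the quasiregular class, Shub's inequality has been obtained from invariant foliations \cite{ps}, \cite{hms} and from topological conditions at two attracting poles \cite{hiprvx}; see \cite{bh} for higher dimensional spheres.

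The answer to the first question turns out to be negative in general, and positive once the degree exceeds a fixed power of the dilatation. Let $B_f$ be the branch set of $f$, and put
$$\kappa=\kappa(f)=\lim_{k\to\infty}K_I(f^k)^{1/k}\leq K_I(f).$$

\noindent{\bf Theorem A.}
{\em Let $f:S^n\to S^n$ be quasiregular of degree $d>\kappa$, and let $V$ be an open set meeting $J(f)$.
\begin{enumerate}
\item[(a)] If $d>\kappa^{n+1}$, then $\liminf\frac1k\log N_k(f,V)\geq\log(d/\kappa)$.
\item[(b)] If $J(f)\cap B_f$ has capacity zero, then (\ref{rate}) holds.
\item[(c)] In all cases the topological entropy of $f|_{J(f)}$ is at least $\log(d/\kappa)$.
\end{enumerate}}

\medskip
\noindent{\bf Theorem B.}
{\em For every $n\geq 6$ there is a quasiregular map $f:S^n\to S^n$ with $\deg f>K_I(f)$ such that some neighborhood of $J(f)$ contains no periodic point.}

\medskip
The number $\log(d/\kappa)$ in Theorem A cannot be improved. So Shub's inequality fails for maps of bounded dilatation growth and arbitrarily large degree:

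\medskip
\noindent{\bf Theorem C.}
{\em For all integers $n\geq3$, $l\geq2$ and $m\geq1$ there is a quasiregular map $f:S^n\to S^n$ of degree $lm$, with $\kappa(f)=m$ and entropy $\log l$, such that $f^k$ has exactly $l^k+1$ fixed points for every $k$.}

\medskip
The hypothesis in (b) is automatic when $n=2$, since $B_f$ is then finite. Uniformly quasiregular maps have $\kappa=1$, and for them (c) is the lower bound left open for spheres in \cite{kops}. Two points are not decided here: the least exponent that can replace $n+1$ in (a), and the validity of Theorem B for $n=3,4,5$.

The proof of Theorem A shares its index step with the argument of Honorato, Iglesias, Portela, Rovella, Valenzuela and Xavier \cite{hiprvx}. One splits a preimage into components, whose degrees add up to the total degree, and shows that repelling components have nonzero Lefschetz index. Their components are annuli, in which Nielsen theory converts degree $m$ into $|m-1|$ fixed points. Ours lie over a ball, and each guarantees a single fixed point whatever its degree. This accounts for the factor $\kappa$. In Theorem B, thin neutral tubes prevent the components from being repelling and carry the index away from $J(f)$.

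Other ideas are borrowed as follows. The counting of inverse branches goes back to \cite{lyu} and \cite{bd}. Section 2 adapts the transfer operator method of \cite{ds}; for uniformly quasiregular maps the measure was constructed in \cite{op1}, and the relation between its entropy and the local index appears in \cite{kops}. The examples use the conformal traps of \cite{im}, a Denjoy-type blow-up, and Smale's solenoid. Cones over an attractor and a repeller with opposite radial drifts are used to prescribe fixed point indices in \cite{lrs}.

\section{Averaging $f$}

The sphere carries the round metric, and its volume $|\cdot|$ is normalized to be $1$. A continuous map $g\in W^{1,n}_{loc}$ is quasiregular if $|Dg|^n\leq K\det Dg$ almost everywhere, for some $K$. If $\ell(Dg)$ is the least singular value, $K_I(g)$ is the essential supremum of $\det Dg/\ell(Dg)^n$. It is conformally invariant and submultiplicative.

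The following facts are in \cite[Chapters I and II]{ri}. A nonconstant quasiregular map $g:S^n\to S^n$ is open and discrete. Its local index $i(x,g)\geq1$ is upper semicontinuous and multiplicative under composition. The sets $B_g=\{i(\cdot,g)>1\}$ and $g(B_g)$ are closed and null. If $U$ is a component of the preimage of a ball $B$, then $g:U\to B$ is proper, paths in $B$ lift to $U$ from any initial preimage, and the {\em degree}
$$m(U)=\sum_{x\in U,\ g(x)=y}i(x,g)$$
does not depend on $y\in B$.

A compact set $E$ has capacity zero if there are continuous functions $u_j$, with $u_j\geq1$ on $E$, that tend to $0$ in $W^{1,n}(S^n)$. Points have capacity zero and nondegenerate continua do not. The definition of the Julia set gives at once:
\begin{equation}\label{Y}
\text{if $Y$ is compact, of positive capacity, and $f^{-1}(Y)\subset Y$, then } J(f)\subset Y.
\end{equation}

In Sections 2--4 we assume $d>\kappa$. Put
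$$Lu(y)=\frac1d\sum_{f(x)=y}i(x,f)u(x).$$
This operator preserves continuity, and $L^ku\in W^{1,n}$ when $u$ is smooth \cite[Chapter 14]{hkm}.

\begin{prop}\label{mu}
There is a Borel probability measure $\mu$ such that:
\begin{enumerate}
\item[(i)] $\mu(Lu)=\mu(u)$ for bounded Borel $u$, and $\mu$ is invariant and mixing;
\item[(ii)] for $\mu$-almost every $a$, one has $L^ku(y)\to\mu(u)$ for all continuous $u$ and all $y\in\bigcup_{j\geq0}f^{-j}(a)$;
\item[(iii)] compact sets of capacity zero are $\mu$-null, and $\supp\mu=J(f)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u$ be smooth. Outside $f^k(B_{f^k})$, the function $L^ku$ is locally the mean of the $d^k$ functions $u\circ g_j$, where the inverse branches $g_j$ satisfy $|Dg_j|^n\leq K_I(f^k)\det Dg_j$. Jensen's inequality and a change of variables give
\begin{equation}\label{gap}
\|\nabla L^ku\|_n\leq \big(K_I(f^k)/d^k\big)^{1/n}\|\nabla u\|_n\leq C\vartheta^k\|\nabla u\|_n
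\end{equation}
for some $\vartheta<1$.

Let $v\in W^{1,n}$ be continuous, with mean $\bar v$. Then $\overline{Lv}-\bar v=d^{-1}\int(v-\bar v)\det Df$. Since $\det Df\in L^p$ for some $p>1$ \cite{bi}, the Sobolev--Poincar\'e inequality bounds this by $C\|\nabla v\|_n$. By (\ref{gap}) the means of $L^ku$ converge. Their limit defines a probability measure $\mu$ with $\mu\circ L=\mu$ and $|\mu(u)-\bar u|\leq C\|\nabla u\|_n$. The last inequality extends to continuous Sobolev functions by smoothing. Applying it to $|v-\bar v|$ yields
$$\int|v-\bar v|\,d\mu\leq C\|\nabla v\|_n .$$
Hence compact sets of capacity zero are null. Moreover, for smooth $u$, the functions $L^ku-\mu(u)$ tend to $0$ exponentially fast in $L^1(\mu)$ and in $W^{1,n}$. The identity $L^k(u\cdot v\circ f^k)=vL^ku$ now gives invariance and mixing.

Using a countable dense set of smooth functions, we find a Borel null set $Z$ outside of which $L^ku\to\mu(u)$ for every continuous $u$. As $L1_Z\geq1/d$ on $f(Z)$, the set $f(Z)$ is null, and so is every $f^j(Z)$. This proves (ii).

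The support of $\mu$ has positive capacity, and it is backward invariant by (i). So it contains $J(f)$, by (\ref{Y}). Conversely, let $U$ be open with $\mu(U)>0$, and take a smooth $u$ supported in $U$ with $\mu(u)=1$. The functions $1-L^ku$ equal $1$ outside $\bigcup_{j\geq1}f^j(U)$ and tend to $0$ in $W^{1,n}$. Thus $\supp\mu\subset J(f)$.
\end{proof}

\section{Degree}

The typical local degree of $f^k$ grows like $\iota^k$, where
$$\log\iota=\int\log i(x,f)\,d\mu(x).$$
For $\eta>0$, let $i_\eta(x)$ be the largest number of $f$-preimages, counted with index, that a point can have in the closed ball $\overline B(x,\eta)$. This function is upper semicontinuous and at most $d$, and $i_\eta(x)=i(x,f)$ when $\eta$ is small in terms of $x$. So for every $\iota'>\iota$ there is $\eta\in(0,1)$ with
\begin{equation}\label{eta}
\int\log i_\eta\,d\mu<\log\iota'.
\end{equation}
Multiplicativity of the index gives the following.

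\begin{lemma}\label{mult}
If $f^j(A)\subset\overline B(z_j,\eta)$ for $0\leq j<k$, then every point has at most $\prod_{j<k}i_\eta(z_j)$ preimages under $f^k$ in $A$, counted with index.
\end{lemma}

\begin{lemma}\label{iota}
$\iota\leq\kappa$.
\end{lemma}

\begin{proof}
Otherwise some iterate $g=f^p$ has $K:=K_I(g)<\iota^p$. Then the function $\gamma(x)=(i(x,g)/K)^{1/(n-1)}$ satisfies $\int\log\gamma\,d\mu>0$. We use two distortion theorems \cite[III.1.11 and III.4.7]{ri}: $g$ is H\"older continuous with exponent $K^{-1/(n-1)}$, and for every $x$ there is a constant $A$ such that
$$\dist(g(z),g(x))\leq A\dist(z,x)^{\gamma(x)}\quad\text{for all } z.$$
Given $A>1$ larger than the H\"older constant, let $\gamma_A(x)=\gamma(x)$ if this inequality holds, and $\gamma_A(x)=K^{-1/(n-1)}$ if not. With $\gamma_A$ in place of $\gamma$, the inequality holds for all $x$ and $z$. Fix $A$ so large that $\int\log\gamma_A\,d\mu>0$.

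By the ergodic theorem there is $x\in\supp\mu$ for which $b_k=\prod_{j<k}\gamma_A(g^j(x))$ grows exponentially. The numbers $t_k=-\log\dist(g^k(z),g^k(x))$ satisfy
$$\frac{t_k}{b_k}\geq t_0-\log A\sum_{j\geq1}\frac1{b_j}.$$
Hence $\diam g^k(B)\to0$ for some ball $B$ about $x$. Since $\mu(g^k(B))\geq\mu(B)>0$, the measure $\mu$ has an atom. This contradicts Proposition \ref{mu}(iii).
\end{proof}

\section{Index calculation}

In this section $g:S^n\to S^n$ is a nonconstant quasiregular map, and all balls have radius at most $1$.

\begin{defi}
A component $U$ of the preimage $g^{-1}(B)$ of a ball is {\em repelling} if $\overline U\subset B$.
\end{defi}

\begin{lemma}\label{index}
A repelling component contains a fixed point of $g$.
\end{lemma}

\begin{proof}
Use a stereographic chart in which $B$ is centered at $0$. On $\partial U$ we have $|g(x)|>|x|$, so $sx-g(x)$ does not vanish there for $0\leq s\leq1$. The fixed point index of $g$ in $U$ is therefore the degree of $-g$ on $U$, which is $(-1)^nm(U)\neq0$.
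\end{proof}

To find repelling components we must bound diameters by volumes. We use two facts about the $n$-modulus of path families. The first is Poletsky's inequality $\operatorname{Mod}(g\Gamma)\leq K_I(g)\operatorname{Mod}(\Gamma)$ \cite[II.8.1]{ri}. The second is \cite[Section 10]{va}: if a Borel function $\rho\geq0$ on a sphere $S\subset\R^n$ of radius $t$ has integral at least $1$ along every path in $S$ between two given distinct points, then $\int_S\rho^n\geq c_n/t$.

\begin{lemma}\label{diam}
Let $r'<r$, let $U$ be a component of $g^{-1}(B(a,r))$ with $\diam U\leq1$, and let $U'\subset U$ be a component of $g^{-1}(B(a,r'))$. Then
$$(\diam U')^n\leq C_n\frac{K_I(g)\,m(U)^{n-1}\,|U|}{\log(r/r')}.$$
\end{lemma}

\begin{proof}
Take stereographic charts centered at a point of $U$ and at $a$. The first distorts distances in $U$ by a bounded factor. In the second, the two balls become $\{|y|<s'\}$ and $\{|y|<s\}$, with $s/s'\geq r/r'$. Write $m=m(U)$, and let $\delta$ be the Euclidean diameter of $U'$. After a rotation, $U'$ projects onto an interval of length $\delta$ of the first axis. Cut it into $2m$ equal parts, and let $\Sigma_1,\dots,\Sigma_{2m}$ be the open slabs over them.

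The middle hyperplane of $\Sigma_j$ meets $U'$. Follow a ray in this hyperplane from $U'$ until it leaves $U$. Along it $|g|$ takes every value $t\in(s',s)$, say at the point $z_{j,t}\in U$. Let $T_j$ be the set of $t\in(s',s)$ such that $te_1\notin g(U\cap\Sigma_j)$. As $te_1$ has at most $m$ preimages in $U$, each $t$ belongs to at least $m$ of the sets $T_j$.

Let $\Gamma_j$ consist of the paths in the spheres $\{|y|=t\}$, $t\in T_j$, that go from $g(z_{j,t})$ to $te_1$. Such a path has a lift in $U$ that starts at $z_{j,t}$ and ends outside $\Sigma_j$. The lift has length at least $\delta/4m$ inside $U\cap\Sigma_j$. The two facts above give
$$c_n\int_{T_j}\frac{dt}t\leq\operatorname{Mod}(\Gamma_j)\leq K_I(g)\Big(\frac{4m}\delta\Big)^n|U\cap\Sigma_j|,$$
with Euclidean volume on the right. Summing over $j$, we get $c_nm\log(s/s')\leq K_I(g)(4m/\delta)^n|U|$.
\end{proof}

\begin{prop}\label{many}
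Assume $d>\kappa\iota^n$. Let $\iota'>\iota$, and let $V$ be an open set meeting $J(f)$. There are a ball $B\subset V$ and $c>0$ such that, for all large $k$, the repelling components of $f^{-k}(B)$ of degree at most $\iota'^k$ have total degree at least $cd^k$.
\end{prop}

\begin{proof}
Decreasing $\iota'$, we may assume $\kappa\iota'^ne^{\eps}<d$ for some $\eps>0$. Fix $\eta$ as in (\ref{eta}). Since $f$ is discrete and $S^n$ is compact, there is $\delta>0$ such that every connected set $A$ with $\diam f(A)\leq\delta$ has $\diam A<\eta$.

{\em Step 1: the center.} Let $\PP_a$ be the law of the random backward orbit $a=x_0,x_1,x_2,\dots$ in which $x_{j+1}\in f^{-1}(x_j)$ is chosen with probability $i(x_{j+1},f)/d$. If $a$ has law $\mu$, then $(x_k,\dots,x_0)$ is distributed as $(x,f(x),\dots,f^k(x))$ with $x$ of law $\mu$. The process is thus stationary and ergodic. So we can fix $a\in V\cap\supp\mu$ satisfying Proposition \ref{mu}(ii) and such that, $\PP_a$-almost surely,
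\begin{equation}\label{e1}
\prod_{j=1}^ki_\eta(x_j)\leq\iota'^k
\end{equation}
for all large $k$. For every event $G$ and every continuous $u$,
\begin{equation}\label{indep}
\EE_a[1_G\,u(x_k)]\to\PP_a(G)\mu(u).
\end{equation}
Indeed, if $G$ prescribes $x_1,\dots,x_j$, the left side is $\PP_a(G)L^{k-j}u(x_j)$. The general case follows by approximation.

{\em Step 2: the radius.} For small $r>0$ put $r_k=r(k+2)/(k+1)$, so that $r_k\downarrow r$ and $\log(r_k/r_{k+1})\geq(k+2)^{-2}$. Let $U_k$ and $U_k'$ be the components of $f^{-k}(B(a,r_k))$ and $f^{-k}(B(a,r_{k+1}))$ that contain $x_k$. A given component $U$ occurs as $U_k$ with probability $m(U)/d^k$. Hence $d^k|U_k|/m(U_k)$ has expectation at most $1$, and the inequality
\begin{equation}\label{e2}
|U_k|\leq e^{\eps k}m(U_k)d^{-k}
\end{equation}
fails with probability at most $e^{-\eps k}$, whatever $r$ is. Define $\delta_k$ by
$$\delta_k^n=C_n(k+2)^2K_I(f^k)\,\iota'^{nk}e^{\eps k}d^{-k}.$$
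Then $\delta_k\to0$. Choose $k_0$, independent of $r$, such that $\delta_k\leq\delta$ for $k\geq k_0$ and such that the event
$$G=\{\text{(\ref{e1}) and (\ref{e2}) hold for all }k\geq k_0\}$$
has probability at least $1/2$. Now fix $r$ so small that $B(a,2r)\subset V$ and all components of $f^{-j}(B(a,2r))$, $j\leq k_0$, have diameter less than $\eta$.

{\em Step 3: shrinking.} Consider a backward orbit in $G$. Suppose that $k\geq k_0$ and $\diam U_j<\eta$ for all $j\leq k$, as is the case for $k=k_0$. Since $f^{k-j}(U_k)\subset U_j$, Lemma \ref{mult} and (\ref{e1}) give $m(U_k)\leq\iota'^k$. Lemma \ref{diam} and (\ref{e2}) then give $\diam U'_k\leq\delta_k\leq\delta$. As $f(U_{k+1})\subset U_k'$, it follows that $\diam U_{k+1}<\eta$. By induction these bounds hold for all $k\geq k_0$.

Let $B=B(a,r)$. On $G$, the component of $f^{-k}(B)$ containing $x_k$ has degree at most $\iota'^k$ and diameter at most $\delta_k$. For large $k$ it is repelling whenever $x_k\in B(a,r/2)$. By (\ref{indep}), the event $G\cap\{x_k\in B(a,r/2)\}$ has probability at least some $c>0$ for all large $k$. The components so obtained therefore have total degree at least $cd^k$.
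\end{proof}

\section{Removing periodic points}

The map of Theorem B will be a skew product over a planar map of large degree. Over most base points the fiber map is a fixed map $g_0$ of $\R^4$, which has a branch point at $0$ and a ray of fixed points issuing from it. Over each periodic point of the base, $g_0$ is replaced by a perturbation with no periodic points near $0$. This section constructs the fiber maps and the base.

We say that a Lipschitz map is {\em BLD} (of bounded length distortion) if its Jacobian is bounded below almost everywhere by a positive constant. Such maps are quasiregular, and compositions of BLD maps are BLD. We also use the disc theorem \cite[Chapter 8]{hi}: two orientation preserving embeddings of a finite disjoint union of closed balls into a connected oriented manifold of the same dimension, at least $2$, differ by a compactly supported ambient isotopy.

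Fix $m\geq2$. Let $\psi$ be a smooth degree $m$ covering of $\R/2\pi\mathbb Z$ with $1\leq\psi'\leq3m$ which is the identity on $[-\pi/2,\pi/2]$. On $S^3=\{(u,v)\in\C^2:|u|^2+|v|^2=1\}$ define
$$W(u,v)=(u,|v|e^{i\psi(\arg v)}).$$
This is a BLD map of degree $m$. It is the identity on the hemisphere $H=\{\operatorname{Re}v\geq0\}$, whose interior contains $q=(1,1)/\sqrt2$.

The first lemma moves an attractor with aperiodic complement into $H$.

\begin{lemma}\label{link}
There are a piecewise smooth path $h_t$, $0\leq t\leq3$, of orientation preserving diffeomorphisms of $S^3$, closed sets $N_0,\dots,N_3$, and a small closed ball $P\subset\bigcap N_j$ centered at $q$, such that the maps $\phi_t=h_t\circ W$ satisfy:
\begin{enumerate}
\item[(a)] $\phi_t(P)\subset\inte P$ for all $t$, and $\phi_t(N_j)\subset\inte N_j$ for $t\in[j-1,j]$, $j=1,2,3$;
\item[(b)] $\phi_j(N_j\cup N_{j+1})\subset\inte(N_j\cap N_{j+1})$ for $j=0,1,2$;
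\item[(c)] $\phi_0$ has no periodic point outside $N_0$;
\item[(d)] $N_3$ and the support of $h_3$ lie in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{v\neq0\}$ is a disc bundle over the circle, with projection $\arg v$ and fiber coordinate $u$. We call it the first bundle. The second bundle is $\{u\neq0\}$, with projection $\arg u$ and fiber coordinate $v$. A {\em squeeze} towards a smooth section is the flow of a compactly supported nonnegative multiple of the vector field that points radially to the section in each fiber. It fixes the section and maps fiberwise round tubes about it into themselves. It can be chosen to push any compact subset of the bundle into any neighborhood of the section.

Put $N_0=\{|u|\leq0.9\}$ and $N_2=\{|v|\leq0.9\}$. Both are invariant under $W$. Consider the curves
$$c_1(\theta)=\frac{(e^{i\theta},e^{i\theta})}{\sqrt2},\qquad c_m(\theta)=\frac{(e^{i\theta},e^{i\psi(\theta)})}{\sqrt2},\qquad c_*(\theta)=\frac{(e^{i\theta},1)}{\sqrt2}.$$
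They pass through $q$ and are sections of the second bundle. The curve $c_1$ is also a section of the first, and $W\circ c_1=c_m$. Choose a closed round tube $T\subset N_0$ about $c_m$ in the second bundle. Then choose closed tubes $N_1\subset\inte(N_0\cap N_2)$ about $c_1$, with $W(N_1)\subset T$, and $N_3\subset\inte(N_2\cap H)$ about $c_*$.

{\em Step 0.} Take a diffeomorphism that is the identity on $\{|u|\leq0.8\}$, strictly decreases $|u|$ on $\{0.8<|u|<1\}$, and is an irrational rotation on the circle $\{|u|=1\}$. Follow it by a squeeze towards $c_1$ in the first bundle, supported in $N_0$, so that the composition $h_0$ maps $N_0$ into $\inte N_1$. Since $W$ preserves $u$, (c) holds.

{\em Step 1.} Let $k_s$, $0\leq s\leq1$, be a squeeze towards $c_m$ in the second bundle with $k_1(N_2)\subset T$, and put $h_s=h_0k_s$. Then $\phi_s(N_1)\subset h_0(T)\subset\inte N_1$, and $\phi_1(N_2)\subset\inte N_1$.

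{\em Step 2.} Let $l_s$ be a squeeze towards $c_*$ in the second bundle, supported in $N_2$, with $l_1(N_1)\subset\inte N_3$. Put $h_{1+s}=l_sh_1$. Then $\phi_{1+s}(N_2)\subset\inte N_2$ and $\phi_2(N_2)\subset\inte N_3$. In particular $h_2(N_3)\subset\inte N_3$, because $W$ is the identity on $N_3$.

{\em Step 3.} We now deform $h_2$ without changing it on $N_3$. Near $p=(0,-1)$, the map $h_2^{-1}$ takes values in the connected set $S^3\setminus N_3$. By the disc theorem, precomposition with an isotopy supported in that set makes $h_2$ the identity near $p$. Then conjugate by an isotopy that fixes $N_3$ pointwise and pushes the support of the new map into $H$. This defines $h_t$ for $2\leq t\leq3$.

It remains to find $P$. The maps $\phi_t$ fix $q$ and are uniformly Lipschitz. Take balls $P\subset P'\subset P''$ centered at $q$, with $\overline{P'}\subset\inte P''$, $P''\subset\inte\bigcap N_j$ and $\phi_t(P)\subset P'$ for all $t$. Postcompose every $h_t$ with one diffeomorphism, supported in $P''$, that sends $P'$ into $\inte P$. The other properties are unaffected.
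\end{proof}

Write points of $\R^4\setminus\{0\}$ as $w=e^t\theta$, with $(t,\theta)\in\R\times S^3$. A BLD map of this cylinder that changes $t$ by a bounded amount is BLD on $\R^4$. Let $y\in\R^3$ be the stereographic coordinate on $S^3$ centered at $q$, and let $\sigma^s(y)=e^{-s}y$. In this chart $H$ is a ball containing $0$, so $\sigma^s(H)\subset H$ for $s\geq0$. Let $X$ be the generator of the flow $(t,\theta)\mapsto(t+s,\sigma^s\theta)$.

Let $\tau$ be the time one map of $\chi(t)X$, where $\chi$ is smooth and nondecreasing, $\chi=0$ for $t\leq0$, and $\chi=1$ for $t\geq1/4$. It is a bi-Lipschitz diffeomorphism of $\R^4$, independent of $m$. It is the identity on $\{|w|\leq1\}$, never decreases $|w|$, and multiplies $|w|$ by $e$ when $|w|\geq3/2$.

Finally, fix $\lambda>1$ and a smooth function $a:S^3\to[1,\lambda]$, independent of $m$, with $a=1$ near $q$ and $a=\lambda$ outside $H$. Put
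$$g_0(e^t\theta)=a(\theta)\,e^t\,W(\theta).$$

\begin{prop}\label{fiber}
There are maps $g_\eps:\R^4\to\R^4$, $0<\eps\leq e^{-3}$, that are BLD with common constants and satisfy $|g_\eps-g_{\eps'}|\leq C|\eps-\eps'|$ for all $\eps,\eps'\in[0,e^{-3}]$, such that for $\eps>0$ every periodic point of $\tau g_\eps$ lies in $\{|w|>1\}$.
\end{prop}

\begin{proof}
We build one map $G$ and put $g_\eps(w)=\eps G(w/\eps)$. Then $\tau g_\eps$ is conjugate to $\tau_RG$, where $R=\log(1/\eps)\geq3$ and $\tau_R(w)=\eps^{-1}\tau(\eps w)$. We must show that the periodic points of $\tau_RG$ lie in $\{t>R\}$.

{\em Step 1: two trapping regions.} Put $h_t=h_0$ and $N(t)=N_0$ for $t\leq0$. Put $N(t)=N_j$ for $j-1<t\leq j$, $j=1,2,3$, and $P(t)=P$ for $t\leq3$. For $t\geq3$ put
$$h_t=\sigma^{t-3}h_3\sigma^{3-t},\qquad N(t)=\sigma^{t-3}(N_3),\qquad P(t)=\sigma^{t-3}(P).$$
Let $\cN=\{\theta\in N(t)\}$ and $\cP=\{\theta\in P(t)\}$. The flow of $X$ preserves both sets in $\{t\geq3\}$, so $\tau_R$ preserves them. The map $\Phi(t,\theta)=(t,h_t(W\theta))$ is BLD.

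Let $d_\cN$ and $d_\cP$ be the distances to the complements of $\cN$ and $\cP$ in the product metric. If $c\in(0,1/2)$ is small and $\beta(t)=c\min(1,e^{-t})$, then
\begin{equation}\label{margin}
d_\cN\circ\Phi\geq3\beta\ \text{ on }\cN,\qquad d_\cP\circ\Phi\geq3\beta\ \text{ on }\cP.
\end{equation}
For $t\leq4$ this follows from Lemma \ref{link}(a),(b), compactness, and the constancy of the data for $t\leq0$. For $t\geq4$, use the coordinate $e^{t-3}y$. In it the two sets and the map $\Phi|_{\cN}$ do not depend on $t$, and a displacement of size $3\beta(t)$ near $\cN$ changes it by $O(c)$.

{\em Step 2: the drift.} Let $4\alpha$ be the truncation to $[-\beta,\beta]$ of the function
$$\max\{2\beta-d_\cN,\ d_\cP-2\beta\}.$$
Then $\alpha$ is $1/2$-Lipschitz, so $\Theta(t,\theta)=(t+\alpha(t,\theta),\theta)$ is bi-Lipschitz. It moves points by less than $\beta$. By (\ref{margin}), the map $\Theta\Phi$ sends $\cN$ into $\cN$ and $\cP$ into $\inte\cP$, and:
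\begin{itemize}
\item it strictly increases $t$ at $x$ if $x\in\cP$, or if $\Theta\Phi(x)\notin\cN$;
\item it strictly decreases $t$ at $x$ if $x\in\cN$ and $\Theta\Phi(x)\notin\cP$.
\end{itemize}

Choose $t_0\geq3$ such that $a=1$ on $N(t)$ for $t\geq t_0$, and let
$$A(t,\theta)=(t+\chi(t-t_0)\log a(\theta),\theta).$$
This bi-Lipschitz map fixes $\cN$ pointwise and does not decrease $t$. Let $Z(t,\theta)=(\xi(t),\theta)$, where $\xi(t)=t$ for $t\geq-1$, $\xi(t)=t-\Lambda$ for $t\leq-2$, and $\xi$ is affine in between. It preserves $\cN$ and $\cP$. Put $G_1=Z\Theta\Phi A$, and take $\Lambda>0$ so large that $G_1$ is $1/2$-Lipschitz on the closure of $B=\{|w|<e^{-3}\}$.

The sets $\cP\subset\cN$ are forward invariant under $\tau_RG_1$. Consider a periodic orbit of this map, other than $\{0\}$, that avoids $\cP$. It lies either outside $\cN$ or in $\cN\setminus\cP$. In the first case, $t$ increases strictly forever once $t\geq-1$. So the orbit lies in $\{t<-1\}$ and projects to a periodic orbit of $\phi_0$ outside $N_0$, which is impossible. In the second case, $t$ decreases strictly forever once $t\leq R$. Thus the orbit lies in $\{t>R\}$.

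{\em Step 3: clearing $\cP$.} Let $\Pi_1(w)=w+\zeta(w)q$, where $\zeta\geq0$ is smooth and supported in $B$, $\zeta(0)>0$ and $|\nabla\zeta|\leq1/2$. Near $\overline B$, the set $\cP\cup\{0\}$ is a convex cone with axis $q$. Hence $\Pi_1G_1$ maps $\cP\cup\{0\}$ into $\inte\cP$. It is a contraction of $\overline B$, so all its orbits in $\overline B$ converge to a fixed point in $\inte\cP$.

The image under $\Pi_1G_1$ of $(\cP\cup\{0\})\cap\{|w|\leq e^{-1}\}$ is a compact subset of $\inte\cP\cap\{t<0\}$. Choose a diffeomorphism $\Pi_2$, compactly supported in $\inte\cP\cap\{t<1\}$, that moves points radially outwards and takes this compact set into $\{t\geq-1\}$. Put $G=\Pi_2\Pi_1G_1$. Note that $\tau_R$ commutes with $\Pi_1$ and $\Pi_2$.

The map $\tau_RG$ sends $\cP\cup\{0\}$ into $\cP\cap\{t\geq-1\}$, where it strictly increases $t$. So its periodic orbits avoid $\cP$, and are orbits of $\Pi_1\tau_RG_1$. They then avoid $B$ as well, and are orbits of $\tau_RG_1$. By Step 2 they lie in $\{t>R\}$.

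{\em Step 4: dependence on $\eps$.} For large $t$,
$$e^{-t}G(e^t\theta)=a(\theta)e^{\alpha(t_1,\theta_1)}\theta_1,\qquad t_1=t+\log a(\theta),\quad \theta_1=h_{t_1}(W\theta).$$
This tends to $g_0(\theta)$ as $t\to\infty$. We have $|\partial_th_t|=O(e^{-t})$. The function $\alpha$ is also $O(e^{-t})$-Lipschitz in $t$, because the flow of $X$ preserves $\cN$ and $\cP$, and $|X-\partial_t|=O(e^{-t})$ near these sets. Therefore
$$|\partial_t(e^{-t}G(e^t\theta))|\leq Ce^{-t}$$
for large $t$. For $t$ bounded above the same bound holds because $G$ is Lipschitz. This inequality says that $|\partial_\eps g_\eps|\leq C$. Rescaling does not change the BLD constants.
\end{proof}

The maps $g_\eps$ have large dilatation. To compensate, the base will be isometric wherever they are used. Let $\D\subset\R^2$ be the open unit disc.

\begin{lemma}\label{base}
For every square number $M\geq4$ there are a proper BLD map $b:\R^2\to\R^2$ of degree $M$, smooth near infinity, and an open set $O\subset\D$ such that:
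\begin{enumerate}
\item[(a)] $b^{-1}(\overline\D)\subset\D$, and almost everywhere on $b^{-1}(\overline\D)$ the singular values of $Db$ lie in $[1,10\sqrt M]$;
\item[(b)] $O$ is a union of disjoint round discs, each mapped isometrically by $b$ onto one of them, and every periodic point of $b$ in $\overline\D$ is the center of one of these discs.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varsigma=1/(10\sqrt M)$. Choose similarities $\beta_j(z)=c_j+2\varsigma z$, $1\leq j\leq M$, that map $\overline\D$ onto disjoint discs in $\D$. The map $re^{i\theta}\mapsto re^{iM\theta}-3$ has $M$ smooth inverse branches on $\overline\D$. By the disc theorem, precomposing it with a compactly supported diffeomorphism gives a map whose inverse branches on $\overline\D$ are the $\beta_j$. We modify these branches, keeping their boundary values.

Enumerate the primitive periodic itineraries, up to cyclic permutation. Suppose that each of the first few is realized by a cycle of closed round discs, all of them disjoint, along which the branches concerned are isometries. Suppose also that everywhere else the branches are smooth, with singular values in $(\varsigma,1)$. By Brouwer's theorem the next itinerary is realized by a periodic orbit. It avoids the earlier discs, whose points have other itineraries.

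In a tiny neighborhood of each point of this orbit, change the branch that sends it to its predecessor, as follows. Center coordinates at the point and at its image. First make the branch linear near $0$ by a $C^1$-small change. The matrices with positive determinant and singular values in $(\varsigma,1)$ form a connected open set. Take a smooth path $A(s)$ in it, constant for $s$ outside a compact interval, from the given linear map to $\frac12Q$, where $Q$ is the rotation by one radian. For small $\delta$, the derivative of $z\mapsto A(\delta\log(1/|z|))z$ stays within $O(\delta)$ of this path. So we can make the branch equal to $\frac12Q$ near $0$. Finally, for a tiny $\rho$ common to the whole orbit, replace it by $z\mapsto\varrho(|z|)Qz/|z|$. Here $\varrho(s)=s$ for $s\leq\rho$, $\varrho(s)=s/2$ for $s\geq4\rho$, and $\varrho$ is smooth with $1/4<\varrho'<1$ for $s>\rho$. The new branch is an open map of degree one, hence a homeomorphism onto the same disc as before. This completes the induction step.

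If the changes are small enough, the branches converge uniformly to homeomorphisms with $\varsigma|z-z'|\leq|\beta_j(z)-\beta_j(z')|\leq|z-z'|$. They define $b$, and (a) holds. Let $O$ be the union of the interiors of all the discs. A periodic point in $\overline\D$ is fixed by a composition of branches. This composition is a $1$-Lipschitz self-map of $\overline\D$, so its fixed point set is convex. That set contains the center of one of our discs as an isolated point, since near the center the composition is an irrational rotation. Hence the center is the only fixed point.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem A]
Suppose first that $d>\kappa\iota^n$. For every $\iota'>\iota$ and all large $k$, Proposition \ref{many} gives at least $c(d/\iota')^k$ disjoint repelling components for $f^k$ inside $V$. By Lemma \ref{index},
$$\liminf_{k\to\infty}\frac1k\log N_k(f,V)\geq\log(d/\iota).$$
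Since $\iota\leq\kappa$ by Lemma \ref{iota}, this proves (a). Under the hypothesis of (b), Proposition \ref{mu}(iii) gives $\mu(B_f)=0$. Then $\iota=1$, which proves (b).

For (c), take $\iota'>\iota$ and $\eta$ as in (\ref{eta}). Let $X_k$ be the set of $x\in J(f)$ with $\prod_{j<k}i_\eta(f^j(x))\leq\iota'^k$. Then $\mu(X_k)\to1$. For $x\in X_k$, Lemma \ref{mult} shows that the set
$$D=\{z:\dist(f^j(z),f^j(x))\leq\eta\text{ for }0\leq j<k\}$$
has $\mu(D)=\mu(L^k1_D)\leq(\iota'/d)^k$. A maximal $(k,\eta)$-separated subset of $X_k$ therefore has at least $\mu(X_k)(d/\iota')^k$ elements. So the entropy is at least $\log(d/\iota)\geq\log(d/\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Write $\R^n=\R^2\times\R^4\times\R^{n-6}$, with coordinates $(z,w,x)$. We choose $\lambda$, $m$ and $M$ in this order. Let $\varphi(w,x)=(\tau g_0(w),\lambda x)$, and let $\omega$ be the essential supremum of $\det D\varphi/\ell(D\varphi)^n$. The exponent here is $n$, although $\varphi$ acts on $\R^{n-2}$.

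When $w$ is outside the cone over $H$, the singular values of $Dg_0$ are $\lambda,\lambda,\lambda,\lambda\psi'$. There the ratio is at most $C_nm/\lambda^2$, with $C_n$ depending only on $n$. When $w$ is in the cone, $\varphi$ does not depend on $m$. So by taking first $\lambda$ and then $m$ large we obtain
$$100\,\omega\leq m/2.$$

{\em Step 1: the skew product.} Take $b$ and $O$ from Lemma \ref{base}. Put $\eps(z)=\eps_0\dist(z,\R^2\setminus O)$, where $0<\eps_0\leq e^{-3}$ does not depend on $M$ and is so small that $|g_\eps-g_0|\leq1/2$ for $\eps\leq\eps_0$. Define
$$F(z,w,x)=\big(b(z),\ \tau g_{\eps(z)}(w),\ \lambda x\big).$$
This map is Lipschitz and its derivative is block triangular, so it is BLD. It is properly homotopic to $b\times\varphi$. It thus extends to a quasiregular map of $S^n=\R^n\cup\{\infty\}$ of degree $d=Mm$. Let $\Omega$ be the closed unit ball of the norm $\|(z,w,x)\|=\max(|z|,|w|/2,|x|)$. By Lemma \ref{base}(a) and the choice of $\tau$, there is $c>1$ such that $\|F\|>c$ outside $\inte\Omega$.

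We estimate the pointwise inner dilatation $\det DF/\ell(DF)^n$ on $F^{-1}(\Omega)$. If $z\in O$, then $Db$ is a rotation, and the dilatation has a bound independent of $M$. At almost every other point, both $\eps$ and $\nabla\eps$ vanish, so $DF=Db\oplus D\varphi$. The dilatation is then
$$\frac{\det Db\,\det D\varphi}{\min\{\ell(Db),\ell(D\varphi)\}^n}\leq\max\big\{100M\omega,\ 10\sqrt M\,\|\det D\varphi\|_\infty\big\}.$$
For large $M$, it is therefore at most $d/2$ almost everywhere on $F^{-1}(\Omega)$.

{\em Step 2: a trap at infinity.} Let $E_s=\{\|\cdot\|>s\}\cup\{\infty\}$. Choose a point $p\in E_1$ near which $F$ is a diffeomorphism. Let $Q_1$ be a diffeomorphism supported in $E_c$ with $Q_1(F(p))=\infty$. By the disc theorem there is a diffeomorphism $Q_2$ supported in $E_1$ that agrees near $\infty$ with the local inverse of $Q_1F$ at $p$. Then $Q_1FQ_2$ is the identity near $\infty$ and maps $E_1$ into $E_c$. Let $S$ be a bi-Lipschitz radial homeomorphism equal to the identity on $\Omega$ and to multiplication by $\Lambda$ on $E_c$. Put
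$$f=SQ_1FQ_2 .$$
For large $\Lambda$ we have $f(E_1)\subset E_\Lambda$, and $f$ is multiplication by $\Lambda$ on $E_\Lambda$. Also $f^{-1}(\Omega)=F^{-1}(\Omega)$, and $f=F$ on this set. Every orbit thus has at most two points outside $F^{-1}(\Omega)\cup E_\Lambda$. It follows that $K_I(f^k)\leq K_I(f)^2(d/2)^k$, and so $K_I(f^k)<d^k$ for large $k$.

{\em Step 3: the Julia set and the periodic points.} Let $Y=(\overline\D\setminus O)\times\{0\}\times\{0\}$. Since $b(O)\subset O$, $\eps=0$ outside $O$, and $(\tau g_0)^{-1}(0)=\{0\}$, we have $f^{-1}(Y)\subset Y$. As $Y$ contains a circle, (\ref{Y}) gives $J(f^k)\subset Y$ for every $k$.

A periodic orbit other than $\{\infty\}$ lies in $\Omega$ and is an orbit of $F$. By Lemma \ref{base}(b) it projects to the centers of a cycle of discs of equal radius. Along it, $\eps(z)$ is a positive constant $\eps$, and $w$ is periodic for $\tau g_\eps$. Proposition \ref{fiber} gives $|w|>1$. So the neighborhood $\{|w|<1\}$ of $Y$ contains no periodic point, and any large iterate of $f$ has the required properties.
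\end{proof}

\begin{proof}[Proof of Theorem C]
Regard $S^n$ as the unit sphere of $\C\times\C\times\R^{n-3}$, and identify the unit circle of $\C$ with $\Gamma=\{(u,0,0)\}\subset S^n$. Let $\psi$ be a smooth orientation preserving covering of the circle, of degree $l$, that is the identity near $-1$ and a rotation near each of the preimages $p_1,\dots,p_l$ of $1$. Define
$$U(u,v,x)=(|u|\psi(u/|u|),v,x),\qquad W_m(u,v,x)=(u,|v|e^{im\arg v},x).$$
These maps commute, and $K_I(W_m)=m$. For small $\rho$, the map $U$ is the identity on $T=B(-1,\rho)$. Moreover, $U^{-1}(B(1,\rho))$ is the union of the balls $D_j=B(p_j,\rho)$, which are disjoint from each other and from $T$, and are mapped isometrically.

Let $\Phi$ be a M\"obius dilation with source $1$ and sink $-1$. It preserves $\Gamma$ and commutes with $W_m$. Take it so strong that it maps the complement of $B(1,\rho/2)$ into $T$, and that $\Phi^{-1}$ has derivative of norm less than $1/2$ outside $T$. The map $g=\Phi U$ is conformal on $T\cup\bigcup D_j$, and sends the complement of $\bigcup D_j$ into $T$. An orbit of $g$ meets the nonconformal region at most once, so $K_I(g^k)\leq K_I(U)$. The orbits that enter $T$ converge to $-1$. The remaining points form a Cantor set in $\Gamma$, on which $g$ is conjugate to the full shift on $l$ symbols.

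Put $f=gW_m$. It has degree $lm$, and $f^k=W_m^kg^k$. Hence $K_I(f^k)\leq K_I(U)m^k$ and $\kappa(f)\leq m$. The map $W_m$ fixes $\Gamma$ pointwise and preserves the distance to $-1$. So $f$ agrees with $g$ on the Cantor set, and all other orbits of $f$ converge to $-1$. Thus $f^k$ has $l^k+1$ fixed points, and $f$ has entropy $\log l$. Theorem A(c) now forces $\kappa(f)=m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bh} H. Barge, L. Hern\'andez-Corbato, {\em On the growth rate inequality for self-maps of the sphere}, arXiv:2301.08543.

\bibitem{be} W. Bergweiler, {\em Fatou--Julia theory for non-uniformly quasiregular maps}, Ergodic Theory Dynam. Systems 33 (2013), 1--23.

\bibitem{bi} B. Bojarski, T. Iwaniec, {\em Analytical foundations of the theory of quasiconformal mappings in $\R^n$}, Ann. Acad. Sci. Fenn. Ser. A I Math. 8 (1983), 257--324.

\bibitem{bd} J.-Y. Briend, J. Duval, {\em Deux caract\'erisations de la mesure d'\'equilibre d'un endomorphisme de $\mathbb P^k(\C)$}, Publ. Math. IH\'ES 93 (2001), 145--159.

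\bibitem{ds} T.-C. Dinh, N. Sibony, {\em Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings}, arXiv:0810.0811.

\bibitem{hkm} J. Heinonen, T. Kilpel\"ainen, O. Martio, {\em Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

\bibitem{hms} L. Hern\'andez-Corbato, A. Moreno-Becerra, J. J. S\'anchez-Gabites, {\em Growth rate of periodic points on closed foliated surfaces}, arXiv:2611.35312.

\bibitem{hmm} A. Hinkkanen, G. J. Martin, V. Mayer, {\em Local dynamics of uniformly quasiregular mappings}, Math. Scand. 95 (2004), 80--100.

\bibitem{hi} M. W. Hirsch, {\em Differential topology}, Springer, 1976.

\bibitem{hiprvx} G. Honorato, J. Iglesias, A. Portela, \'A. Rovella, F. Valenzuela, J. Xavier, {\em On the growth rate inequality for periodic points in the two sphere}, arXiv:1707.06144.

\bibitem{im} T. Iwaniec, G. Martin, {\em Quasiregular semigroups}, Ann. Acad. Sci. Fenn. Math. 21 (1996), 241--254.

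\bibitem{kops} I. Kangasniemi, Y. Okuyama, P. Pankka, T. Sahlsten, {\em Entropy in uniformly quasiregular dynamics}, arXiv:1903.10183.

\bibitem{lrs} P. Le Calvez, F. R. Ruiz del Portal, J. M. Salazar, {\em Indices of the iterates of $\R^3$-homeomorphisms at fixed points which are isolated invariant sets}, J. London Math. Soc. 82 (2010), 683--696.

\bibitem{lyu} M. Lyubich, {\em Entropy properties of rational endomorphisms of the Riemann sphere}, Ergodic Theory Dynam. Systems 3 (1983), 351--385.

\bibitem{op1} Y. Okuyama, P. Pankka, {\em Equilibrium measures for uniformly quasiregular dynamics}, arXiv:1204.6503.

\bibitem{op2} Y. Okuyama, P. Pankka, {\em Accumulation of periodic points for local uniformly quasiregular mappings}, arXiv:1306.3298.

\bibitem{ps} C. Pugh, M. Shub, {\em Periodic points on the 2-sphere}, arXiv:1210.3717.

\bibitem{ri} S. Rickman, {\em Quasiregular mappings}, Springer, 1993.

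\bibitem{shub} M. Shub, {\em All, most, some differentiable dynamical systems}, Proceedings of the International Congress of Mathematicians (Madrid, 2006), European Mathematical Society, 99--120.

\bibitem{sie} H. Siebert, {\em Fixpunkte und normale Familien quasiregul\"arer Abbildungen}, Dissertation, Universit\"at Kiel, 2004.

\bibitem{sy} D. Sun, L. Yang, {\em Iteration of quasi-rational mapping}, Progr. Natur. Sci. 11 (2001), 16--25.

\bibitem{va} J. V\"ais\"al\"a, {\em Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Mathematics 229, Springer, 1971.

\end{thebibliography}

\end{document}
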